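\documentclass[a4paper]{article}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{microtype}
\usepackage{amsmath,amsthm,amsfonts}
\usepackage{xspace}
\usepackage{algorithm}
\usepackage{algpseudocode}
\usepackage{hyperref}
\hypersetup{colorlinks=true,allcolors=blue}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\MaxCut}{\textnormal{\textsc{Max-Cut}}\xspace}
\DeclareMathOperator*{\E}{\mathbb{E}}
\DeclareMathOperator{\poly}{poly}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\cut}{cut}
\newcommand{\Est}{\mathrm{Est}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\calC}{\mathcal{C}}
\newcommand{\ip}[2]{\langle #1,\, #2\rangle}
\let\epsilon\varepsilon

\title{Streaming Euclidean \MaxCut: Residue Classes Instead of Quadtrees}
\author{Claude}
\date{Autonomous unpublished manuscript}

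\begin{document}
\maketitle

\begin{abstract}
Euclidean \MaxCut asks to split a point set in two so as to maximize the total
distance between the two sides. Chen, Jiang, and Krauthgamer [STOC 2023] proved
that if $X\subseteq[\Delta]^d$ arrives as a stream of insertions and deletions,
then the optimal value can be $(1+\epsilon)$-approximated in space
$\poly(\epsilon^{-1}d\log\Delta)$, under every $\ell_p$ norm. Most of their
proof is spent on building an importance sampler on top of a randomly-shifted
quadtree.

We give a much shorter proof of their theorem, using a different sampler.
It picks one of $O(d\log\Delta)$ fixed subsets of the grid, each defined by
rounding one coordinate and reducing it modulo $6$, and returns a uniformly
random input point from that subset. The sampling probabilities are read off
exactly from counters, and their analysis takes two short paragraphs.
We also include a one-page proof, based on recent techniques, that such samples
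preserve the \MaxCut value. The only result used without proof is the standard
$\ell_0$-sampler.
\end{abstract}

\section{Introduction}
\label{sec:intro}

How well \MaxCut can be approximated depends strongly on the type of input.
In general graphs, semidefinite programming gives ratio $0.878$~\cite{GW95},
and a one-pass streaming algorithm needs linear space to beat the trivial
ratio~\cite{KK19}. Dense graphs and metric spaces are much easier, and have
approximation schemes based on random sampling~\cite{GGR98,VK01}.

This paper concerns \emph{dynamic geometric streams}~\cite{Ind04}. Here an
algorithm makes one pass over a sequence of insertions and deletions of points,
which defines a set $X\subseteq[\Delta]^d$, and must then estimate
\[
  \MaxCut(X):=\max_{S\subseteq X}\sum_{x\in S,\ y\in X\setminus S}\|x-y\|_p .
\]
A number $\eta$ is an \emph{$\alpha$-approximation} if
$\MaxCut(X)/\alpha\le\eta\le\MaxCut(X)$. For $p=2$, Frahling and
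Sohler~\cite{FS05} obtained a $(1+\epsilon)$-approximation in space exponential
in $d$, and dimension reduction~\cite{LSS09} trades this for space exponential
in $\poly(\epsilon^{-1})$. Chen, Jiang, and Krauthgamer~\cite{CJK23} were the
first to achieve space polynomial in both parameters.

Their proof has two parts. The first shows that the \MaxCut value is preserved
by a small sample in which each point is drawn proportionally to its total
distance from the other points. The second, which is the main one, draws such
samples from a stream. The first part was recently given a direct proof with a
sharp bound~\cite{BK26}. To our knowledge the second part has not been
simplified, and the later algorithm of Menand and Waingarten~\cite{MW25} uses it
as a subroutine.

\subsection{Our Results}

We give a short proof of the main theorem of~\cite{CJK23}, at full strength.

\begin{theorem}[Streaming \MaxCut in $\ell_p$]
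\label{thm:main}
Let $0<\epsilon<1/2$ and $p\ge1$, and let $\Delta,d\ge1$ be integers.
A randomized algorithm with $\poly(\epsilon^{-1}d\log\Delta)$ bits of memory can
read any dynamic stream that defines a set $X\subseteq[\Delta]^d$ and output,
with probability at least $2/3$, a $(1+\epsilon)$-approximation to $\MaxCut(X)$
in the $\ell_p$ norm.
\end{theorem}

\paragraph{Sampling from Residue Classes}
Our contribution is the following way to draw a sample.
\begin{quote}
Before the stream, choose at random a coordinate $i$, a power of two $s$, and a
residue $r$. After the stream, return a uniformly random point among those
$x\in X$ with $\lfloor x_i/s\rfloor\equiv r\pmod 6$.
\end{quote}
This requires one $\ell_0$-sampler, together with $O(d\log\Delta)$ counters that
determine the probability of every point. As in~\cite{CJK23}, the algorithm
takes polynomially many samples, re-weights them, and solves \MaxCut on them by
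exhaustive search. We do not try to optimize the polynomial.

\subsection{Technical Overview}

\paragraph{A Condition on Pairs}
Suppose that each point $x$ is sampled with probability $\mu_x$. To keep the
value of every cut unbiased, the pair $x,y$ is given weight
$\dist(x,y)/(\mu_x\mu_y)$. If all these weights are at most
$\lambda\cdot\MaxCut(X)$, then we are effectively sampling vertices from a dense
graph, and $\poly(\lambda/\epsilon)$ samples suffice. This re-weighting goes back
to Fernandez de la Vega and Kenyon~\cite{VK01}. Both~\cite{VK01}
and~\cite{CJK23} bound the weights by making $\mu_x$ roughly proportional to
$q(x):=\sum_{y\in X}\dist(x,y)$ and applying the triangle inequality. We aim at
the condition on pairs directly, and never estimate $q(x)$.

\paragraph{Far-Apart Classes}
There are only $K=O(d\log\Delta)$ classes $(i,s,r)$, yet any two grid points
$x\ne y$ lie in two classes whose distance from each other is at least
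$\dist(x,y)/(4d)$. Say these classes contain $a$ and $b$ input points. Then
$\mu_x\mu_y\ge 1/(K^2ab)$, while a cut that separates the two classes has value
at least $ab\cdot\dist(x,y)/(4d)$. The factor $ab$ cancels, and we get the
condition with $\lambda=4dK^2$.

\paragraph{Comparison to the Quadtree Sampler}
A quadtree has far too many cells to keep a sketch for each, and the relevant
cells are known only when the stream ends. Accordingly, the proof
in~\cite{CJK23} conditions on a good tree embedding, locates a path of heavy
cells and a critical level on it, approximates $q(x)$ level by level, passes to
enlarged sets that can be sampled in a stream, and designs a hashing scheme for
sampling outside an unknown heavy cell. None of these steps has a counterpart
here. Our argument only needs different classes to be far apart, and does not
need a class to have small diameter. We can therefore merge every sixth slab
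into one class, which leaves so few classes that each gets its own counter.

\paragraph{From Samples to the \MaxCut Value}
The remaining ingredient, Theorem~\ref{thm:sampling}, is a sampling bound for
dense graphs. It is not new, and we prove it so that no part of the argument is
left in a black box. Up to the constant, it is a special case of the main theorem
of Bender and Krauthgamer~\cite{BK26}. Our proof uses symmetrization and
contraction as they do. In place of their minimax argument it uses local
optimality, an idea that appears in a more general form in the comparison lemma
of Bei and Wu~\cite{BW26}. For cuts, that idea reduces to flipping a single sign.

\subsection{Related Work}

The \MaxCut value of a dense graph can be estimated from $\poly(\epsilon^{-1})$
random vertices~\cite{GGR98}. The bound $O(\epsilon^{-4})$
of~\cite{AVKK03,RV07,MS08}, on which~\cite{CJK23} relies, was recently improved
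to the optimal $O(\epsilon^{-2})$ in~\cite{BK26,BW26,He26}. In streams, Menand
and Waingarten~\cite{MW25} provide oracle access to a near-optimal Euclidean
cut, a stronger task that we do not address, and Jiang, Peng, and
Wang~\cite{JPW25} study general metrics given by a distance oracle.

Uniform sampling combined with grids at all scales is a classical tool for
dynamic geometric streams~\cite{FS05,FIS08}, and coloring a grid periodically to
keep cells apart is folklore. Our family of classes can be seen as a weak,
data-oblivious relative of the well-separated pair decomposition of Callahan and
Kosaraju~\cite{CK95}, in which the requirement on diameters is dropped.

\section{Preliminaries}
\label{sec:prelim}

For a finite set $X$ with a distance function $\dist$, write
$\cut_X(S):=\sum_{x\in S,\,y\in X\setminus S}\dist(x,y)$, so that
$\MaxCut(X)=\max_{S\subseteq X}\cut_X(S)$. Absolute values of vectors and
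inequalities between vectors are taken coordinate-wise. \emph{Random signs} are
independent and uniform in $\{\pm1\}$. We need two standard tools.

\begin{lemma}[$\ell_0$-Sampler~{\cite[Theorem 2]{JST11}}]
\label{lem:l0}
For every $N\ge2$ and $0<\delta<1$, there is an algorithm with
$\poly\log(N/\delta)$ bits of memory that reads a dynamic stream defining a set
$Y\subseteq[N]$ and, if $Y\ne\emptyset$, produces an output whose distribution
is within total variation distance $\delta$ of the uniform distribution on
$Y$.\footnote{The sampler of~\cite{JST11} has a tunable failure probability and
an additive error of $O(N^{-c})$ in each output probability, for any fixed $c$.
Padding the universe to size $O(N/\delta)$ gives the form stated here.}
\end{lemma}

The second tool is a special case of the contraction
principle~\cite[Theorem 4.12]{LT91}. We recall its textbook proof.

\begin{lemma}[Contraction]
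\label{lem:contraction}
For every non-empty compact $T\subset\RR^m$ and random signs
$\sigma_1,\dots,\sigma_m$,
\[
  \E\max_{a\in T}\sum_t\sigma_t|a_t|\ \le\ \E\max_{a\in T}\sum_t\sigma_t a_t .
\]
\end{lemma}
\begin{proof}
Remove the absolute values one at a time. To treat term $t$, fix the other signs
and let $R(a)$ be the sum of the other terms. Since $|a_t|-|b_t|\le|a_t-b_t|$ and
the roles of $a$ and $b$ can be exchanged,
\[
  \max_{a,b\in T}\big(R(a)+R(b)+|a_t|-|b_t|\big)
  \le\max_{a,b\in T}\big(R(a)+R(b)+a_t-b_t\big).
\]
The two sides are twice the expected maximum over $\sigma_t$, before and after
the removal.
\end{proof}

\section{Estimating \MaxCut from a Re-weighted Sample}
\label{sec:sampling}

In this section $\dist$ may be any symmetric non-negative function with
$\dist(x,x)=0$. We allow a sample to be a dummy symbol $\perp$, which contributes
nothing to the estimate.

\begin{theorem}[cf.~\cite{BK26}]
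\label{thm:sampling}
Let $B\ge0$, and let $\mu$ be a distribution on $X\cup\{\perp\}$ such that
$\mu_x>0$ and $\dist(x,y)\le B\mu_x\mu_y$ for all $x,y\in X$. Let $\hat\mu$ be
the empirical distribution of $m$ independent samples $z_1,\dots,z_m$ from $\mu$,
and define
\begin{equation}
\label{eq:est}
  \Est:=\max_{S\subseteq X}\sum_{x\in S,\ y\in X\setminus S}
  \frac{\hat\mu_x\hat\mu_y}{\mu_x\mu_y}\,\dist(x,y).
\end{equation}
Then $\E|\Est-\MaxCut(X)|\le 6B/\sqrt m$.
\end{theorem}

Only sampled points contribute to~\eqref{eq:est}, so $\Est$ can be computed from
the samples and their probabilities.

\subsection{Proof of Theorem~\ref{thm:sampling}}

Let $V:=X\cup\{\perp\}$. Define a $V\times V$ matrix by
$W_{xy}:=\dist(x,y)/(\mu_x\mu_y)$ for $x,y\in X$, with zeros in the row and
column of $\perp$. It is symmetric, has zero diagonal, and its entries lie in
$[0,B]$. For a non-negative vector $u\in\RR^V$, let
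\[
  F(u):=\max_{S\subseteq V}\sum_{x\in S,\ y\notin S}u_xu_yW_{xy}.
\]
Then $F(\mu)=\MaxCut(X)$ and $F(\hat\mu)=\Est$. We first bound the difference
between two values of $F$ by an expression that is linear in the difference of
their arguments.

\begin{lemma}[Comparison, cf.~\cite{BK26,BW26}]
\label{lem:compare}
For all non-negative $u,v\in\RR^V$,
\[
  F(u)-F(v)\le\tfrac12\,G(u,v),
  \qquad\text{where }\
  G(u,v):=\max_{|h|\le u+v}\ip{u-v}{|Wh|}.
\]
\end{lemma}
\begin{proof}
Write $M_A(u):=\max_{|f|=u}f^\top Af$. If $f$ equals $u$ on $S$ and $-u$ off $S$,
then the sum in the definition of $F(u)$ equals
$\frac14(u^\top Wu-f^\top Wf)$. Also $u^\top Wu=M_W(u)$, as $W$ is non-negative.
Hence $F=\frac14(M_W+M_{-W})$, and it is enough to prove that
$M_A(u)-M_A(v)\le G(u,v)$ for $A=\pm W$.

Let $f$ attain $M_A(u)$. Among all $g$ with $|g|=v$, choose one that maximizes
$h^\top Ah$ for $h:=f+g$. Since $A_{xx}=0$, flipping the sign of $g_x$ changes
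$h^\top Ah$ by $-4g_x(Ah)_x$. Thus $g_x(Ah)_x\ge0$ for every $x$, which means
that $g^\top Ah=\ip{v}{|Wh|}$. Clearly $f^\top Ah\le\ip{u}{|Wh|}$ and
$|h|\le u+v$, so
\[
  M_A(u)-M_A(v)\le f^\top Af-g^\top Ag=(f-g)^\top Ah
  \le\ip{u-v}{|Wh|}\le G(u,v). \qedhere
\]
\end{proof}

\paragraph{Symmetrization}
Let $\hat\mu'$ be the empirical distribution of a second, independent sample
$z'_1,\dots,z'_m$ from $\mu$. Put $w:=\mu+\hat\mu+\hat\mu'$ and
\[
  \Gamma:=\E\max_{|h|\le w}\ip{\hat\mu-\hat\mu'}{|Wh|}
  =\frac1m\,\E\max_{|h|\le w}\sum_t\big(|(Wh)_{z_t}|-|(Wh)_{z'_t}|\big).
\]
Fix the first sample and let $h$ attain $G(\hat\mu,\mu)$. Then $|h|\le w$ for
every outcome of the second sample, and averaging
$\ip{\hat\mu-\hat\mu'}{|Wh|}$ over the second sample gives $G(\hat\mu,\mu)$.
Hence $\E G(\hat\mu,\mu)\le\Gamma$. The same argument gives
$\E G(\mu,\hat\mu)\le\Gamma$, because the two samples play symmetric roles in
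$\Gamma$. As $G\ge0$ (take $h=0$), Lemma~\ref{lem:compare} yields
\[
  \E|F(\hat\mu)-F(\mu)|
  \le\tfrac12\,\E\big[G(\hat\mu,\mu)+G(\mu,\hat\mu)\big]\le\Gamma .
\]

\paragraph{Bounding $\Gamma$}
Exchanging $z_t$ with $z'_t$ changes neither $w$ nor the joint distribution of
the samples, and negates the $t$-th summand of $\Gamma$. We may therefore
multiply that summand by a random sign $\sigma_t$. Now maximize the $z$-terms and
the $z'$-terms separately; the two maxima have the same expectation. Applying
Lemma~\ref{lem:contraction} with both samples fixed, we get
\[
  \Gamma
  \le\frac2m\,\E\max_{|h|\le w}\sum_t\sigma_t|(Wh)_{z_t}|
  \le\frac2m\,\E\max_{|h|\le w}\sum_t\sigma_t(Wh)_{z_t}
  =\frac2m\,\E\sum_{y\in V}w_y\Big|\sum_t\sigma_tW_{z_ty}\Big| .
\]
For fixed samples, $\sum_t\sigma_tW_{z_ty}$ has second moment at most $mB^2$, so
its expected absolute value is at most $B\sqrt m$. Since $\sum_yw_y=3$, we
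conclude that $\Gamma\le6B/\sqrt m$. \qed

\section{The Streaming Algorithm}
\label{sec:streaming}

From now on $\dist(x,y)=\|x-y\|_p$, and $\Delta\ge2$ (otherwise the answer
is $0$). Set
\[
  K:=6d\,(1+\lfloor\log_2\Delta\rfloor),\qquad \lambda:=4dK^2 .
\]
The next lemma supplies the distribution required by Theorem~\ref{thm:sampling}.

\begin{lemma}[Residue-Class Sampler]
\label{lem:sampler}
Every $X\subseteq[\Delta]^d$ determines a distribution $\mu$ on $X\cup\{\perp\}$
with the following properties.
\begin{enumerate}
\item[(1)] For all $x,y\in X$, we have $\mu_x>0$ and
  $\dist(x,y)\le\lambda\cdot\MaxCut(X)\cdot\mu_x\mu_y$.
\item[(2)] Given $0<\delta<1$ and a dynamic stream defining $X$, an algorithm
  with $\poly(d\log(\Delta/\delta))$ bits of memory outputs a sample whose
  distribution is within total variation distance $\delta$ of $\mu$. After the
  stream, it can also compute $\mu_x$ exactly for any given $x\in X$.
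\end{enumerate}
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Run $m:=\lceil(600\lambda/\epsilon)^2\rceil$ independent copies of this algorithm
with $\delta:=1/(10m)$. The joint distribution of their outputs is within total
variation distance $0.1$ of that of $m$ independent samples from $\mu$. For the
latter, Theorem~\ref{thm:sampling} with $B=\lambda\cdot\MaxCut(X)$ bounds the
expected error of $\Est$ by $\frac{\epsilon}{100}\MaxCut(X)$. By Markov's
inequality, the actual samples satisfy $\Est\in(1\pm\epsilon/10)\MaxCut(X)$ with
probability at least $0.8$.

When the stream ends, evaluate~\eqref{eq:est} by going over all cuts of the at
most $m$ sampled points, reusing space, and computing each distance within factor
$1\pm\epsilon/10$.\footnote{The cost of this does not grow with $p$, since for
$p\ge10\epsilon^{-1}\ln d$ the $\ell_\infty$ distance is already accurate
enough.} The result lies in $(1\pm\epsilon/4)\MaxCut(X)$, and dividing it by
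$1+\epsilon/4$ gives a $(1+\epsilon)$-approximation. Since
$m=O(\epsilon^{-2}d^6\log^4\Delta)$, the total space is
$\poly(\epsilon^{-1}d\log\Delta)$.
\end{proof}

\subsection{The Residue-Class Sampler (Proof of Lemma~\ref{lem:sampler})}

\paragraph{The Classes}
For $i\in[d]$, $j\in\{0,\dots,\lfloor\log_2\Delta\rfloor\}$ and
$r\in\{0,\dots,5\}$, define the \emph{class}
\[
  C_{i,j,r}:=\big\{x\in[\Delta]^d:\ \lfloor x_i/2^{j-1}\rfloor\equiv r\pmod 6\big\}.
\]
Let $\calC$ be the list of these $K$ classes; some may be empty or coincide.
For fixed $i$ and $j$, the six classes partition the grid.

\begin{lemma}[Separation]
\label{lem:separation}
For all distinct $x,y\in[\Delta]^d$ there are classes $C\ni x$ and $C'\ni y$
such that
\[
  \forall x'\in C,\ y'\in C',\qquad \dist(x',y')\ge\frac{\dist(x,y)}{4d}.
\]
\end{lemma}
\begin{proof}
Let $D:=\|x-y\|_\infty$, so $1\le D<\Delta$ and $\dist(x,y)\le dD$. By symmetry,
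assume that $x_i-y_i=D$ for some $i$. Put $j:=\lfloor\log_2D\rfloor$ and
$s:=2^{j-1}$. Then $2\le D/s<4$, and hence
$\lfloor x_i/s\rfloor-\lfloor y_i/s\rfloor\in\{2,3,4\}$. Let $C$ and $C'$ be the
classes of $x$ and $y$ for this $i$ and $j$. For $x'\in C$ and $y'\in C'$, the
integer $\lfloor x'_i/s\rfloor-\lfloor y'_i/s\rfloor$ is congruent to $2$, $3$ or
$4$ modulo $6$, so its absolute value is at least $2$. Therefore
$\dist(x',y')\ge|x'_i-y'_i|>s>D/4\ge\dist(x,y)/(4d)$.
\end{proof}

\paragraph{The Distribution}
Write $n_C:=|X\cap C|$. Let $\mu$ be the distribution obtained by picking
$C\in\calC$ uniformly at random and returning a uniformly random point of
$X\cap C$, or $\perp$ if $n_C=0$. Thus
\begin{equation}
\label{eq:mu}
  \forall x\in X,\qquad
  \mu_x=\frac1K\sum_{C\in\calC:\ x\in C}\frac1{n_C}>0 .
\end{equation}
The inequality in~(1) is trivial for $x=y$. For distinct $x,y\in X$, take $C$ and
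$C'$ from Lemma~\ref{lem:separation}. They are at positive distance, hence
disjoint, and by~\eqref{eq:mu} we have $n_C\ge1/(K\mu_x)$ and
$n_{C'}\ge1/(K\mu_y)$. Consequently,
\[
  \MaxCut(X)\ \ge\ \cut_X(X\cap C)
  \ \ge\ n_C\,n_{C'}\cdot\frac{\dist(x,y)}{4d}
  \ \ge\ \frac{\dist(x,y)}{4dK^2\,\mu_x\mu_y},
\]
which proves~(1).

\paragraph{Implementation in a Stream}
The classes do not depend on $X$, and membership in a class is decided by looking
at one coordinate. We can thus sample from $\mu$ by Algorithm~\ref{alg:sampler}.

\begin{algorithm}[ht]
\caption{Sampling from a random residue class}
\label{alg:sampler}
\begin{algorithmic}[1]
\State before the stream, pick $C^*\in\calC$ uniformly at random
\State during the stream, maintain the counter $n_C$ for every $C\in\calC$
\State pass each update of a point in $C^*$ to an $\ell_0$-sampler with error
  $\delta$ (Lemma~\ref{lem:l0}, with $N=\Delta^d$)
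\State after the stream, return $\perp$ if $n_{C^*}=0$, and otherwise the output
  of the $\ell_0$-sampler
\end{algorithmic}
\end{algorithm}

For each choice of $C^*$, the output is within total variation distance $\delta$
of the intended one, and so the same holds on average over $C^*$. The counters
give $\mu_x$ through~\eqref{eq:mu}. The memory consists of one $\ell_0$-sampler
and $K$ counters of $O(d\log\Delta)$ bits each. This proves~(2). \qed

\begin{remark}
The distribution $\mu$ also meets the importance-sampling requirement
of~\cite{CJK23}. Let $|X|\ge2$ and $Q:=\sum_{x\in X}q(x)$. Summing~(1) over
$y\in X$ and using $\MaxCut(X)\le Q$ gives $\mu_x\ge q(x)/(\lambda Q)$ for every
$x\in X$.
\end{remark}

\begin{remark}
The algorithm does not look at $p$ until the stream has ended, and the proof
never uses the triangle inequality for $\dist$. For instance, it applies to
squared Euclidean distances after replacing $4d$ by $16d$ in
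Lemma~\ref{lem:separation} and in $\lambda$.
\end{remark}

\end{document}
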